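\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{doubles}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Conc}{\mathcal{C}}
\DeclareMathOperator{\lk}{lk}

\title[Signatures and Rank Expansion of Satellites]{Signatures and Rank Expansion of Satellites in the Smooth Concordance Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whitehead doubles are topologically slice. We show that the classical signature function of the companion nevertheless obstructs their smooth sliceness, once the companion is replaced by a large multiple. If $K$ has infinite order in the algebraic concordance group, then the Whitehead doubles of the multiples of $K$ generate a subgroup of infinite rank in the smooth concordance group. The same holds for every pattern of winding number zero and determinant one that satisfies the linking number condition of Hedden and Pinz\'on-Caicedo. For these patterns this proves their rank expansion conjecture, and it proves the stronger conjecture of Dai, Hedden, Mallick and Stoffregen along every knot of infinite algebraic order. The proof uses definite cobordisms from the 2-fold branched covers of the satellites, and moduli spaces of singular instantons whose dimension grows while their energy stays fixed.
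\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots in $S^3$ are smoothly concordant if they cobound a smooth annulus in $S^3\times[0,1]$. Connected sum makes the set of concordance classes into an abelian group $\Conc$, whose zero element consists of the slice knots. The Seifert form defines a homomorphism from $\Conc$ to Levine's algebraic concordance group. A knot has infinite order there exactly when its signature function $\omega\mapsto\sigma_\omega(K)$ is not identically zero \cite{levine}. This function is an invariant of locally flat concordance, so it carries no smooth information about $K$.

A knot $P$ in a solid torus defines a satellite operator $K\mapsto P(K)$ on $\Conc$. The basic example is the positive untwisted Whitehead double $D$. Every $D(K)$ has Alexander polynomial one and is therefore topologically slice \cite{FQ}. It is conjectured that $D(K)$ is smoothly slice only if $K$ is \cite[Problem 1.38]{kirby}. Known cases include the non-trivial strongly quasipositive knots \cite{rudolph} and the knots with $\tau(K)>0$ \cite{hedden}. Hedden and Kirk \cite{HK} proved that the image of $D$ generates a subgroup of infinite rank. Pinz\'on-Caicedo \cite{PC} did the same for the patterns $D_n$, which have an even number $n>0$ of half twists in the clasp, so that $D=D_2$. Hedden and Pinz\'on-Caicedo \cite{HPC} then treated all patterns of winding number zero for which a linking number $\ell(P)$, recalled in Section \ref{sec:patterns}, is non-zero. The companions in these three papers are torus knots. Other families were studied in \cite{NST,DISST,so}.

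An operator $P$ is \emph{rank-expanding along $K$} if the knots $P(mK)$, $m\in\Z$, generate a subgroup of infinite rank. Hedden and Pinz\'on-Caicedo conjectured that every non-constant operator of winding number zero is rank-expanding along some knot \cite[Conjecture 4]{HPC}. Dai, Hedden, Mallick and Stoffregen \cite[Section 1]{DHMS} proposed that it is rank-expanding along every knot of infinite order. They proved rank expansion for patterns with proper rational unknotting number one and $\ell(P)\ne0$, along the knots whose Heegaard Floer invariants satisfy $V_0(mK)-V_0(-mK)\to\infty$. Our main result asks only for a condition on the Seifert form of $K$.

\begin{thmA}
Let $P$ be a pattern with winding number zero, determinant one and $\ell(P)\neq0$. Then $P$ is rank-expanding along every knot of infinite order in the algebraic concordance group.

More precisely, suppose that $\ell(P)\,\sigma_\omega(K)<0$ for some $\omega$. Then $P(mK)$ has infinite order in $\Conc$ for all large $m$, and every infinite set of positive integers contains a sequence $m_1<m_2<\cdots$ for which the knots $P(m_iK)$ are independent.
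\end{thmA}

The determinant of $P$ means that of $P(U)$, where $U$ is the unknot. It equals one for every pattern that is unknotted in $S^3$. For the patterns $D_n$ there is also a uniform statement.

\begin{thmB}
For every finitely generated subgroup $G\subset\Conc$ there is a constant $C$ with the following property. If $K\in G$ and $\sigma_\omega(K)<-C$ for some $\omega$, then $D_n(K)$ has infinite order in $\Conc$ for every even $n>0$.
\end{thmB}

It follows that if signatures detect all non-zero elements of $G$, then only finitely many elements of $G$ have both of their Whitehead doubles slice (Corollary \ref{finite}).

For an example, let $T$ be the right-handed trefoil and $K=T\#-D(T)$. The knot Floer complexes of $T$ and $D(T)$ differ by an acyclic summand \cite{HKL}. Hence $\tau(mK)=V_0(mK)=0$ for all $m\in\Z$, and the criteria of \cite{hedden,DHMS} do not apply. Since $\sigma_{-1}(K)=-2$, Theorem \ref{main} does. Our results do not settle the conjecture on Whitehead doubles: the multiple $m$ has to be large, and nothing is claimed for knots of finite algebraic order.

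The arguments of \cite{HK,PC,HPC} use the method of Furuta \cite{furuta} and Fintushel--Stern \cite{FS85,FS90}. One builds a negative definite 4-manifold and a moduli space of instantons whose energy is too small to escape along the ends. The moduli space is then compact, and its reducible points give a contradiction. We use instantons that are singular along a surface bounded by the summands of $mK$. Their energy is independent of $m$, and it does escape. However, a fixed amount of energy can escape along only a limited number of ends at once. This forces a power of the class $w_2$ of the base point fibration to vanish outside a compact set. Meanwhile the dimension of the moduli space grows in proportion to $-m\sigma_\omega(K)$, and for large $m$ the reducible points again give a contradiction.

The closest earlier work in method concerns singular instantons with traceless holonomy, which is the case $\omega=-1$. Daemi and Scaduto \cite{DS} compare the signature of a connected sum with the energy of singular instantons to bound clasp numbers. Daemi, Imori, Sato, Scaduto and Taniguchi \cite[Section 6.3]{DISST} use singular instanton invariants of a knot to prove that its surgeries are independent. The new ingredients here are the bound of Theorem \ref{obstruction}, which is uniform in the number of boundary components, and the cobordism of Theorem \ref{cobordism}, which needs no positivity of the companion.

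\medskip
\noindent{\bfseries Outline:} Section \ref{sec:patterns} fixes conventions for patterns and signatures. Section \ref{sec:gauge} proves the gauge-theoretic obstruction. Section \ref{sec:covers} describes the branched covers, Section \ref{sec:cobordisms} constructs the cobordisms, and Section \ref{sec:main} deduces the theorems.

\section{Patterns and Signatures}\label{sec:patterns}

All manifolds are smooth and oriented, and \emph{homology sphere} means integral homology 3-sphere.

\begin{definition}
A \emph{pattern} is a knot $P$ in the exterior of an unknot $A\subset S^3$, called the axis. The satellite $P(K)$ is the image of $P$ when this solid torus is identified with a tubular neighborhood of $K$ by means of the Seifert framing. The \emph{winding number} of $P$ is $\lk(P,A)$.
\end{definition}

Write $\Sigma_2(K)$ for the 2-fold cover of $S^3$ branched over $K$. If $P$ has winding number zero and determinant one, then $\Sigma_2(P(U))$ is a homology sphere in which $A$ lifts to an oriented link $\eta_1\sqcup\eta_2$. Following \cite{HPC}, we consider
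\[
\ell(P)=\lk(\eta_1,\eta_2).
\]
Mirroring the pattern changes the sign of $\ell(P)$.

Let $K$ be a knot in a homology sphere, with Seifert matrix $V$ and Alexander polynomial $\Delta_K$. For a unit complex number $\omega\neq1$ with $\Delta_K(\omega)\ne0$, let $\sigma_\omega(K)$ be the signature of
\[
(1-\omega)V+(1-\bar\omega)V^T.
\]
This is an even integer. It is locally constant in $\omega$ and unchanged by conjugating $\omega$. At the remaining points of the circle, define $\sigma_\omega(K)$ as the average of the one-sided limits. Each $\sigma_\omega$ is then a homomorphism on $\Conc$. Our sign convention is $\sigma_{-1}(T)=-2$ for the right-handed trefoil.

For $K\subset S^3$, let $K^*\subset S^3_{-1}(K)$ be the core of the surgery solid torus. The knots $K$ and $K^*$ have the same exterior and the same Seifert forms. In particular $\Delta_{K^*}=\Delta_K$ and $\sigma_\omega(K^*)=\sigma_\omega(K)$.

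\section{Singular Instanton Obstruction}\label{sec:gauge}

In this section we bound the signatures of a collection of knots that cobound a planar surface of square $-1$ in a negative definite 4-manifold.

\begin{definition}
A \emph{definite pair} $(Z,S)$ consists of the following.
\begin{enumerate}[(a)]
\item A compact connected negative definite 4-manifold $Z$ with $H_1(Z;\Z/2)=0$, whose boundary components are homology spheres.
\item A properly embedded, connected, oriented surface $S\subset Z$ of genus zero with non-empty boundary. It meets each component of $\partial Z$ in at most one circle, and its class in $H_2(Z,\partial Z)\cong H_2(Z)$ satisfies $S\cdot S=-1$.
\end{enumerate}
The components of $\partial Z$ that meet $S$ are called \emph{singular}. With the boundary orientation they give knots $(Y_i,K_i)$, and we put $\sigma_\omega(\partial S)=\sum_i\sigma_\omega(K_i)$.
\end{definition}

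\begin{theorem}\label{obstruction}
Let $\omega$ be a root of unity with positive imaginary part. Let $\mathscr K$ be a finite set of knots in homology spheres whose Alexander polynomials do not vanish at $\omega$, and let $\mathscr Y$ be a finite set of homology spheres. There is a constant $C=C(\omega,\mathscr K,\mathscr Y)$ such that the following holds for every definite pair $(Z,S)$ whose singular boundary components are copies of members of $\mathscr K$, with either orientation of the knot.
\begin{enumerate}[(a)]
\item If every other boundary component is, up to orientation, a copy of a member of $\mathscr Y$, then
\[
-\sigma_\omega(\partial S)\le C.
\]
\item If any number of copies of one Brieskorn homology sphere $\pm\Sigma(a_1,a_2,a_3)$ are allowed as well, then
\[
-\sigma_\omega(\partial S)\le C+a_1a_2a_3.
\]
\end{enumerate}
\end{theorem}

The constant does not depend on $Z$ or on the number of its boundary components. Part (a) will be treated as the case $a=0$ of part (b), where $a=a_1a_2a_3$.

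We first recall the analytic setting. Singular instantons were developed by Kronheimer and Mrowka \cite{KM93,KM11}, and the case of rational holonomy with cylindrical ends is treated in \cite{echeverria,imori}. For convergence along cylindrical ends see also \cite{MMR,donaldson}.

Write $\omega=e^{4\pi i\alpha}$ with $\alpha\in(0,\frac14)$ rational. Attach an end $[0,\infty)\times Y$ to each boundary component $Y$ of $Z$, and extend $S$ along the singular ends. Choose an orbifold metric with cone angle $2\pi/\nu$ along $S$, where $\nu$ is a large multiple of the denominator of $\alpha$. The metric is a product on the ends, and we fix the metric on each member of $\mathscr K$ once and for all.

Consider $SU(2)$ connections on the complement of $S$ whose holonomy around small meridians tends to the conjugacy class of $\operatorname{diag}(e^{2\pi i\alpha},e^{-2\pi i\alpha})$. We take them modulo determinant-one gauge transformations. An \emph{instanton} is an anti-self-dual connection of finite energy, where the basic instanton on $S^4$ has energy $1$. A singular end carries a unique reducible flat connection, which is non-degenerate because $\Delta_{K_i}(\omega)\neq0$. We use it as the limit on that end, and we use the trivial connection on the other ends. For an end $e$, let $E_e(A,t)$ be the energy of $A$ on $[t,\infty)\times Y$. We need the following standard facts.

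\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Topological types of connections are indexed by an instanton number $k$ and a monopole number $l$, and the energy of an instanton is $k+2\alpha l-\alpha^2S\cdot S$. A reducible connection on $L\oplus L^{-1}$ has $k=-c_1(L)^2$ and $l=-c_1(L)\cdot S$. On a closed pair $(X,F)$ the expected dimension of the moduli space is
\[
8k+4l-3\bigl(1-b_1(X)+b^+(X)\bigr)+\chi(F).
\]
Expected dimensions add under gluing along a non-degenerate flat connection, with an extra term equal to the dimension of its stabilizer.

\item\label{G2} Suppose that $H^1(Z\setminus S;\Z/2)=0$. After a generic change of the metric on a compact subset of $Z\setminus S$, all irreducible instantons of positive energy are regular.

\item\label{G3} A bubble has energy at least $\min\{2\alpha,1-2\alpha\}=2\alpha$. So a sequence of instantons $A_n$ of energy at most $\alpha^2$, on $Z$ or on a cylinder, has a subsequence that converges modulo gauge on compact sets to an instanton $A_\infty$. After passing to a further subsequence, the energy lost along an end $e$,
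\[
c_e=\lim_{t\to\infty}\lim_{n\to\infty}E_e(A_n,t),
\]
is a difference of Chern--Simons values of flat connections. If $e$ is non-singular and the $A_n$ have trivial limit on it, then $c_e\equiv\pm\operatorname{cs}(\beta)\pmod\Z$, where $\beta$ is the flat limit of $A_\infty$ on $e$. If the $A_n$ lie in one moduli space with non-degenerate limits and every $c_e$ vanishes, then the subsequence converges in that moduli space.

\item\label{G4} The flat connections on an end have finitely many Chern--Simons values modulo $\Z$, or modulo the discrete group $\Z+2\alpha\Z$ if the end is singular. The sphere $\Sigma(a_1,a_2,a_3)$ has finitely many flat connections, and their Chern--Simons values are multiples of $1/(4a)$ \cite{FS90}.
\end{enumerate}

Let $\M$ be the moduli space with $k=l=0$. Its elements have energy $\alpha^2$. Let $\mathscr E$ be the $SO(3)$ base point fibration over the irreducible part of $\M$, for a base point off $S$. Since $S\cdot S$ is odd and $H_1(Z;\Z/2)=0$, we have $H^1(Z\setminus S;\Z/2)=0$. We choose the metric as in \ref{G2}.

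\begin{lemma}\label{reducibles}
The expected dimension of $\M$ is $-\sigma_\omega(\partial S)-1$, and $\M$ contains an odd number of reducibles. Suppose that the dimension is $2d+1$ with $d\geq0$. After a small perturbation of the equation near the reducibles, each of them has a neighborhood that is a cone on $\CP^d$, and $w_2(\mathscr E)^d$ is non-zero on $\CP^d$.
\end{lemma}

\begin{proof}
Cap each boundary component of $Z$ with a simply connected 4-manifold $W$. For a singular component, cap $K_i$ with a pushed-in Seifert surface $F_i\subset W$ of genus $g_i$. The complement of $F_i$ has infinite cyclic fundamental group. Its cohomology with coefficients twisted by $\omega$ is concentrated in degree two and has dimension $b_2(W)+2g_i$. Because $\partial W=-Y_i$, the twisted signature is $\sigma(W)-\sigma_\omega(K_i)$ \cite{viro}. The reducible flat connection on $(W,F_i)$ therefore has expected dimension
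\[
-\bigl(1+b^+(W)\bigr)-2\Bigl(b^+(W)+g_i-\tfrac12\sigma_\omega(K_i)\Bigr).
\]
The two terms come from the diagonal and off-diagonal parts of the adjoint bundle. Including the stabilizer, gluing on this cap changes the expected dimension by $-3b^+(W)-2g_i+\sigma_\omega(K_i)$. A non-singular cap changes it by $-3b^+(W)$. By \ref{G1}, the closed pair has expected dimension $-1-3\sum b^+(W)-2\sum g_i$. Subtracting gives the formula.

Since $b_1(Z)=b^+(Z)=0$, each line bundle $L$ on $Z$ determines exactly one reducible instanton. The summands $L$ and $L^{-1}$ are distinguished by the holonomy around $S$. As $Z$ is definite, $k=l=0$ holds exactly when $c_1(L)$ is torsion. So the number of reducibles is $|H_1(Z;\Z)|$, which is odd.

Near a reducible, $\M$ is the quotient of the zero set of an $SO(2)$-equivariant map $\mathbb C^{d+1+j}\to\mathbb C^j$. Here $SO(2)$ is the stabilizer modulo $\pm1$, and it acts with weight one. Adding a small surjective linear map, cut off away from the origin, and perturbing generically on the free part turns this into a cone on $\CP^d$. Over $\CP^d$, the bundle $\mathscr E$ is induced from the Hopf bundle by the standard inclusion $SO(2)\subset SO(3)$, as in \cite[Section 9]{FS85}. The last claim follows.
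\end{proof}

The next lemma takes the place of compactness. The \emph{multiplicity} of a family of sets is the largest number of its members that contain a single point.

\begin{lemma}\label{ends}
There is a constant $C_0=C_0(\omega,\mathscr K,\mathscr Y)$ and a family $\mathscr U$ of open subsets of the irreducible part of $\M$ such that:
\begin{enumerate}[(a)]
\item $\mathscr E$ is trivial on each member of $\mathscr U$;
\item the complement in $\M$ of the union of $\mathscr U$ is compact;
\item $\mathscr U$ has multiplicity at most $C_0+a/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
All members of $\mathscr U$ come from one construction. Let $e$ be an end with cross-section $Y$, and let $s>0$. The curvature of $A\in\M$ cannot vanish on an open set, by unique continuation. So $E_e(A,t)$ decreases strictly to zero as $t\to\infty$. On the open set where $E_e(A,3)>s$, the equation $E_e(A,t)=s$ therefore has a unique solution $t=t(A)>3$, which depends continuously on $A$.

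Let $O$ be an open set of gauge classes of irreducible connections on $[-2,-1]\times Y$, over which the base point fibration is trivial. Define $U(e,s,O)$ to be the set of $A$ with $E_e(A,3)>s$ whose restriction to $[t(A)-2,t(A)-1]\times Y$ lies in $O$, after translation. Use parallel transport along a fixed path from the base point to the end, followed by a ray in the end. This identifies $\mathscr E$ on $U(e,s,O)$ with the pullback of the fibration over $O$, so it is trivial. It remains to choose the levels $s$ and the sets $O$.

\smallskip
\emph{Singular ends.} By \ref{G3} and \ref{G4} there is an $\varepsilon>0$, depending only on $\omega$ and $\mathscr K$, such that any positive loss of energy along a singular end exceeds $\varepsilon$. For $(Y,K)\in\mathscr K$, let $\mathscr T$ be the set of instantons on $\R\times(Y,K)$ that have total energy at most $\alpha^2$ and energy exactly $\varepsilon$ on $[0,\infty)\times Y$. A sequence in $\mathscr T$ cannot lose energy at $+\infty$. So $\mathscr T$ is compact in the topology of convergence on compact sets.

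The curvature of a reducible instanton on a cylinder is an $L^2$ harmonic form, and hence vanishes. The elements of $\mathscr T$ are thus irreducible, and by unique continuation so are their restrictions to $[-2,-1]\times Y$. Cover the compact set of these restrictions by finitely many sets $O$ as above. Put the sets $U(e,\varepsilon,O)$ in $\mathscr U$ for every end $e$ with cross-section $(Y,K)$.

Suppose that a sequence $A_n\in\M$ has $c_e>0$. Then $c_e>\varepsilon$, so the times $t(A_n)$ for the level $\varepsilon$ tend to infinity. After translation by these times, a subsequence converges on compact sets to an instanton on the cylinder. No part of the last $\varepsilon$ of energy can be lost, so this limit lies in $\mathscr T$. Hence some $A_n$ lies in a member of $\mathscr U$.

A given $A\in\M$ has $E_e(A,3)>\varepsilon$ on at most $\alpha^2/\varepsilon$ ends. The sets chosen so far therefore have multiplicity bounded in terms of $\omega$ and $\mathscr K$.

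\smallskip
\emph{Non-singular ends.} Let $Y$ be the cross-section, and let $R$ be the space of gauge classes of irreducible flat connections on $Y$. Since $Y$ is a homology sphere, $R$ is compact and finite-dimensional. Regard $R$ as a set of connections on $[-2,-1]\times Y$. Cover it by finitely many small closed sets with multiplicity at most $\dim R+1$, and enlarge these slightly to sets $O$ as above with the same multiplicity. We may assume that their union $O_R$ is disjoint from an open neighborhood $O_\theta$ of the trivial connection.

Let $\mathscr V(Y)$ be the finite set of numbers in $(0,1)$ that are congruent modulo $\Z$ to $\pm\operatorname{cs}(\beta)$ for some $\beta\in R$. By Uhlenbeck compactness there is a $\delta>0$ such that every instanton on $[-3,0]\times Y$ of energy at most $2\delta$ restricts to an element of $O_R\cup O_\theta$. We also require $\delta<c/2$ for all $c\in\mathscr V(Y)$. Put the sets $U(e,c-\delta,O)$ in $\mathscr U$ for all $c\in\mathscr V(Y)$ and all ends $e$ with cross-section $Y$.

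Suppose that a sequence $A_n\in\M$ loses energy $c>0$ along $e$. Since $c\le\alpha^2<1$, the flat limit of $A_\infty$ on $e$ is non-trivial, hence irreducible, and $c\in\mathscr V(Y)$. Choose $T$ so large that $E_e(A_\infty,T)<\delta$ and the restriction of $A_\infty$ to $[T+1,T+2]\times Y$ lies in $O_R$. The times $t_n=t(A_n)$ for the level $c-\delta$ tend to infinity, and for large $n$ the energy of $A_n$ on $[T,t_n]\times Y$ is less than $2\delta$. Thus the restrictions of $A_n$ to $[t-2,t-1]\times Y$, for $T+3\le t\le t_n$, form a path in $O_R\sqcup O_\theta$. This path starts in $O_R$, so it ends there. Hence $A_n$ lies in a member of $\mathscr U$.

If $A\in U(e,c-\delta,O)$, then $E_e(A,3)>c/2$. For a given $A$, only a bounded number of ends with cross-section in $\mathscr Y$ can satisfy such an inequality. Each of them accounts for at most $|\mathscr V(Y)|(\dim R+1)$ sets containing $A$. So the multiplicity from these ends is bounded in terms of $\mathscr Y$. On a Brieskorn end, $\dim R=0$ and $c$ is a multiple of $1/(4a)$. Such an end accounts for at most $8aE_e(A,3)$ sets containing $A$. All the Brieskorn ends together account for at most $8a\alpha^2\le a/2$. This proves (c).

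\smallskip
Finally, take a sequence in the complement of the union of $\mathscr U$, and pass to a subsequence as in \ref{G3}. We have shown that every $c_e$ must vanish, so the subsequence converges in $\M$. The complement is closed, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Let $U$ be the union of $\mathscr U$ and $N$ its multiplicity. A partition of unity maps $U$ to the nerve of $\mathscr U$, which has dimension less than $N$. For $0\le j<N$, let $U_j$ be the preimage of the union of the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices. Each $U_j$ is a disjoint union of open subsets of members of $\mathscr U$, so $w_2(\mathscr E)$ vanishes on it. These $N$ sets cover $U$, and therefore $w_2(\mathscr E)^N=0$ on $U$. If $N=0$, then $U$ is empty.

Suppose that $-\sigma_\omega(\partial S)>2N$. Then $\M$ has dimension $2d+1$ with $d\geq N$. Choose a compact subset of $\M$ with smooth boundary whose interior contains $\M\setminus U$. Perturb near the reducibles as in Lemma \ref{reducibles}, and remove the open cones. The result is a compact manifold over which $\mathscr E$ is defined. Its boundary consists of an odd number of copies of $\CP^d$ and a closed manifold contained in $U$. The class $w_2(\mathscr E)^d$ evaluates to $1$ on each $\CP^d$ and to $0$ on the rest. But it must evaluate to $0$ on the whole boundary. This contradiction shows that $-\sigma_\omega(\partial S)\le 2N\le 2C_0+a$.
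\end{proof}

\section{Description of the 2-fold Covers}\label{sec:covers}

The assignment $K\mapsto\Sigma_2(K)$ defines a homomorphism from $\Conc$ to the $\Z/2$-homology cobordism group $\Theta^3_{\Z/2}$ \cite{CG}. We describe its values on satellites using the following operation.

\begin{definition}
Let $\eta$ be a knot in a homology sphere $Y$, with meridian $\mu_\eta$ and Seifert longitude $\lambda_\eta$. Let $K$ be a knot in another homology sphere. \emph{Infection along $\eta$ by $K$ with framing $f\in\Z$} replaces a tubular neighborhood of $\eta$ by the exterior of $K$, with the identifications
\[
\mu_K=\lambda_\eta+f\mu_\eta,\qquad \lambda_K=\mu_\eta .
\]
\end{definition}

The result is a homology sphere, and linking numbers of curves outside the neighborhood are unchanged. Reversing $\eta$ has the same effect as reversing $K$. We use two further properties.
\begin{enumerate}[label=(I\arabic*)]
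\item\label{I1} Infection by $K_1\#\cdots\#K_b$ with framing $f$ is the same as infection by $K_1,\dots,K_b$, each with framing $f$, along $b$ parallel $f$-framed copies of $\eta$. Indeed, the exterior of a connected sum is the union of the exteriors of the summands and the product of a planar surface with the meridian.
\item\label{I2} Infection by $K\subset S^3$ with framing $f+1$ is infection by $K^*$ with framing $f$. This is because the meridian of $K^*$ is $\mu_K-\lambda_K$.
\end{enumerate}

\begin{proposition}\label{cover}
Let $P$ have winding number zero and determinant one. Put $Y=\Sigma_2(P(U))$ and $\ell=\ell(P)$, and assume $\ell\ne0$.
\begin{enumerate}[(a)]
\item The link $\eta_1\sqcup\eta_2$ bounds a connected oriented surface $F\subset Y$ that induces the framing $-\ell$ on both components.
\item $\Sigma_2(P(K))$ is obtained from $Y$ by infection along both $\eta_1$ and $\eta_2$ by $K$, with framing $-\ell$.
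\item The integer $\ell$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the preimage of a disk bounded by $A$ and transverse to $P(U)$. The disk meets $P(U)$ because $\ell\neq0$, so $F$ is connected. The framing $f$ that $F$ induces on $\eta_i$ is the lift of the Seifert framing of $A$. Since $F$ is a Seifert surface for $\eta_1\sqcup\eta_2$, we have $f+\ell=0$. This proves (a).

The pair $(S^3,P(K))$ is obtained from $(S^3,P(U))$ by infection along $A$ by $K$ with framing $0$. The cover is trivial over the inserted knot exterior because $\lk(P,A)=0$. This proves (b).

For (c), choose a Seifert surface for $P(U)$ that is disjoint from $A$, and push it into $B^4$. Push the disk bounded by $A$ further in, so that the two surfaces are disjoint. The 2-fold cover of $B^4$ branched over the first surface has the even intersection form $V+V^T$. The disk lifts to a disk bounded by $\eta_1$ that induces the framing $-\ell$. So $\ell$ is, up to sign, the square of a homology class in this cover.
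\end{proof}

For $P=D_n$, the manifold $Y$ is $S^3$ and the $\eta_i$ are unknots with lifted framing $-n$ \cite[Section 4]{PC}. Thus $\ell(D_n)=n$. The axis bounds a disk that meets $D_n$ twice, so $F$ can be taken to be an annulus.

\section{Definite Cobordisms}\label{sec:cobordisms}

To apply Theorem \ref{obstruction}, we need a cobordism from $\Sigma_2(P(K))$ in which the summands of $K$ lie on separate boundary components.

\begin{theorem}\label{cobordism}
Let $P$ have winding number zero, determinant one and $\ell(P)>0$. There are a homology sphere $Y_P$ and coprime integers $p,q\geq2$ with the following property. For all knots $K_1,\dots,K_b\subset S^3$ there is a definite pair $(X,S)$, where $X$ is a cobordism from $\Sigma_2(P(K_1\#\cdots\#K_b))$ to
\[
Y_P\ \sqcup\ \Sigma(p,q,pqb-1)\ \sqcup\ \bigsqcup_{i=1}^b\bigl(S^3\sqcup S^3_{-1}(K_i)\bigr),
\]
and where $\partial S$ consists, up to the orientations of the knots, of $K_i\subset S^3$ and $K_i^*\subset S^3_{-1}(K_i)$ for $1\le i\le b$. For $P=D_n$, the first two outgoing components can be omitted.
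\end{theorem}

For homology spheres, write $Y\to Y'$ if $Y'$ is obtained from $Y$ by a sequence of $-1$ surgeries on knots. The trace of such a sequence is a negative definite cobordism with trivial first homology. The Brieskorn sphere comes from the following lemma. Its use of crossing changes follows \cite{PC,HPC}.

\begin{lemma}\label{torus}
Let $J$ be a knot in a homology sphere $Y'$. There are a homology sphere $Y''$ and coprime integers $p,q\ge2$ such that, for every $b\geq1$,
\[
Y'_{-1/b}(J)\to Y''\#\Sigma(p,q,pqb-1).
\]
\end{lemma}

\begin{proof}
We perform $-1$ surgeries on knots that have linking number zero with $J$, and turn $J$ into a negative torus knot contained in a ball. The surgery curves keep the framing $-1$ after $-1/b$ surgery on $J$. This suffices, since $-1/b$ surgery on the negative $(p,q)$ torus knot is $\Sigma(p,q,pqb-1)$ \cite{moser}.

First we move $J$ into a ball. Let $\Gamma$ be a wedge of circles that is a spine of a Seifert surface for $J$, and let $B$ be a small ball about its vertex. Outside $B$, the spine consists of arcs. Close them up with disjoint arcs in $\partial B$ to form a link $c_1\sqcup\cdots\sqcup c_k$. Consider a circle in $\partial B$ that encloses one endpoint of the $i$-th arc and one endpoint of the $j$-th arc, and no others. Applying a Dehn twist along it to the closing arcs changes $\lk(c_i,c_j)$ by $\pm1$ and leaves the other linking numbers alone. We may therefore assume that all the linking numbers vanish.

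Push each $c_i$ off itself to a curve $c_i'$ outside $B$ with $\lk(c_i,c_i')=-1$. Do this along thin disjoint annuli that meet $B$ only in the closing arcs. Shrink the Seifert surface into a neighborhood of $\Gamma$ that misses the $c_i'$, and perform $-1$ surgery on every $c_i'$. The annuli now extend to disjoint disks bounded by the $c_i$. A regular neighborhood of the union of $B$ and these disks is a ball, and it contains $\Gamma$ and $J$.

We may now regard $J$ as the closure of a braid $\beta$ on $p\geq2$ strands. Let $s_1,\dots,s_{p-1}$ be the Artin generators and $\rho=s_1\cdots s_{p-1}$. After conjugation, $\beta=\rho^{-1}\pi$ with $\pi$ a pure braid. The standard generators $A_{ij}$ of the pure braid group are conjugates of $s_1^2$, and the central element $\rho^p$ is a product of all of them. So each $A_{ij}\rho^{-p}$ is a product of inverses of generators. The same then holds for $\pi^{-1}\rho^{-pr}$ when $r$ is large.

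Multiplying a braid by $A_{ij}^{-1}$ changes a positive crossing to a negative one in a suitable diagram. A sequence of such changes thus turns $\beta$ into $\rho^{-q}$, where $q=pr+1$. Each change is effected by $-1$ surgery on a circle that has linking number zero with the knot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cobordism}]
Put $K=K_1\#\cdots\#K_b$, and let $Y$, $F$ and $\ell$ be as in Proposition \ref{cover}. By part (c) of that proposition, $\ell\geq2$. A neighborhood in $F$ of the union of $\partial F$ and an arc from $\eta_1$ to $\eta_2$ is a pair of pants $\Pi$. Let $J$ be its third boundary component. Since $J$ bounds the rest of $F$, its surface framing is the Seifert framing and $\lk(J,\eta_1)=0$.

Enlarge $\Pi$ slightly so that the three curves lie in its interior. Thicken it to $\Pi\times[-1,b+1]$, and write $\eta_1^i$, $\eta_2^i$, $J^i$ for the copies of the curves at height $i$. By Proposition \ref{cover} and \ref{I1}, the manifold $\Sigma_2(P(K))$ is obtained from $Y$ by infection along $\eta_1^0$ by $K$, and along $\eta_2^i$ by $K_i$ for $1\le i\le b$. All the framings are $-\ell$.

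\smallskip
\emph{Step 1: moving the infections from $\eta_2$ to $\eta_1$.}
In $\Pi\times\{i\}$, the curve $\eta_2^i$ is a band sum of the reverse of $\eta_1^i$ with a longitude $\lambda$ of $J^i$. Let $\xi^i$ be the same band sum with $\lambda$ replaced by the curve $\lambda-\mu$ on the boundary of a thin neighborhood of $J^i$. Both $\lambda$ and $\lambda-\mu$ are isotopic to the core of that neighborhood. So $\xi^i$ is isotopic to $\eta_2^i$ inside $\Pi\times(i-\frac12,i+\frac12)$, and we may perform the infection by $K_i$ along $\xi^i$ instead.

Now do $-1$ surgery on $J^1,\dots,J^b$, whose pairwise linking numbers vanish. Without the infections, the result is $Y_{-1/b}(J)$. In this manifold each curve $\lambda-\mu$ bounds a disk in its surgery solid torus, so $\xi^i$ is isotopic to the reverse of $\eta_1^i$. These isotopies have disjoint supports. Since $\xi^i$ links $J^i$ once and does not link the other $J^j$, its framing becomes $-\ell+1$.

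The curves $\eta_1^i$ do not link the $J^j$, and they are still parallel copies of $\eta_1$ with framing $-\ell$. By \ref{I2} and \ref{I1}, the surgered manifold is therefore obtained from $Y_{-1/b}(J)$ by a single infection along $\eta_1$ with framing $-\ell$. The infecting knot is
\[
L=K_1\#\cdots\#K_b\#K_1^*\#\cdots\#K_b^*\ \subset\ M=S^3_{-1}(K_1)\#\cdots\#S^3_{-1}(K_b),
\]
where the $K_i^*$ are reversed.

\smallskip
\emph{Step 2: separating $L$ from the pattern.}
The boundary of the exterior of $L$ is a separating torus. On it consider the curve
\[
\gamma=\lambda_{\eta_1}-\mu_{\eta_1}=\mu_L+(\ell-1)\lambda_L .
\]
The first expression shows that the torus induces the framing $-1$ on $\gamma$. Surgery on an essential curve in a separating torus, with the surface framing, gives the connected sum of the Dehn fillings of the two sides along that curve. Put $Y'=Y_{-1}(\eta_1)$. We obtain
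\[
\Sigma_2(P(K))\to Y'_{-1/b}(J)\ \#\ M_{1/(\ell-1)}(L).
\]
The pair $(Y',J)$ does not depend on $b$ or on the knots $K_i$. Lemma \ref{torus} replaces the first summand by $Y_P\#\Sigma(p,q,pqb-1)$, where $Y_P=Y''$. If $P=D_n$, then $Y'=S^3$ and $J$ bounds a disk, so the first summand is already $S^3$.

\smallskip
\emph{Step 3: the surface.}
Doing $-1$ surgery on the core of the surgery solid torus in $M_{1/j}(L)$ gives $M_{1/(j-1)}(L)$. After $\ell-1\geq1$ such surgeries we reach $M$. The cocore of the last 2-handle is a disk bounded by $L$, and its homology class has square $-1$.

Finally, attach 3-handles along the connected sum spheres. They split off $Y_P$ and the Brieskorn sphere, and they split $(M,L)$ into its $2b$ summands. Each sphere of the second kind meets $L$ in two points, and the disk extends across the corresponding 3-handle by a band. The result is a connected planar surface $S$ with the required boundary. The spheres are separating, so the 3-handles change neither the first homology nor the intersection form, and $S\cdot S=-1$.
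\end{proof}

\section{Main Results}\label{sec:main}

We first prove a statement about the branched covers.

\begin{theorem}\label{covers}
Let $P$ have winding number zero, determinant one and $\ell(P)>0$. Let $K$ be a knot with $\sigma_\omega(K)<0$ for some $\omega$, and let $Y_1,\dots,Y_r$ be homology spheres, where $r\ge0$. For all large $m$, the class of $\Sigma_2(P(mK))$ has infinite order in $\Theta^3_{\Z/2}/\langle Y_1,\dots,Y_r\rangle$.
\end{theorem}

\begin{proof}
After moving $\omega$ slightly and conjugating it if necessary, we may assume that it is a root of unity with positive imaginary part and $\Delta_K(\omega)\ne0$. Then $\sigma_\omega(K)\le-2$. Take $Y_P$, $p$ and $q$ from Theorem \ref{cobordism}, and put $h=(pq)^2$. Let
\begin{align*}
\mathscr K&=\{\,jK,\ (jK)^* : 1\le j\le h\,\},\\
\mathscr Y&=\{S^3,Y_P,Y_1,\dots,Y_r\}\cup\{\,S^3_{-1}(jK):1\le j\le h\,\}.
\end{align*}
Let $C$ be the constant of Theorem \ref{obstruction} for these data. It does not depend on $m$.

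Suppose that $c\,[\Sigma_2(P(mK))]$ lies in $\langle Y_1,\dots,Y_r\rangle$ for some $c\geq1$. Then there is a 4-manifold $Q$ with the $\Z/2$-homology of a punctured 4-ball, whose boundary consists of $c$ copies of $\Sigma_2(P(mK))$ and some copies of the $\pm Y_j$.

Write $mK=K_1\#\cdots\#K_b$, where $b=\lceil m/h\rceil$ and each $K_i$ is one of $K,2K,\dots,hK$. Let $(X,S)$ be the corresponding pair from Theorem \ref{cobordism}. Form $Z$ by attaching a copy of $X$ to each of the $c$ copies of $\Sigma_2(P(mK))$ in $\partial Q$, and keep the surface $S$ in only one of them. By the Mayer--Vietoris sequence, $Z$ is negative definite and $H_1(Z;\Z/2)=0$. So $(Z,S)$ is a definite pair.

Its singular boundary components belong to $\mathscr K$, and $\sigma_\omega(\partial S)=2m\,\sigma_\omega(K)$. Up to orientation, its other boundary components belong to $\mathscr Y$ or are copies of $\Sigma(p,q,pqb-1)$. Theorem \ref{obstruction}(b) gives
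\[
4m\ \le\ -\sigma_\omega(\partial S)\ \le\ C+pq(pqb-1)\ \le\ C+hb\ \le\ C+m+h.
\]
Hence $m\le(C+h)/3$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a pattern with winding number zero, determinant one and $\ell(P)\neq0$. Then $P$ is rank-expanding along every knot of infinite order in the algebraic concordance group.

More precisely, suppose that $\ell(P)\,\sigma_\omega(K)<0$ for some $\omega$. Then $P(mK)$ has infinite order in $\Conc$ for all large $m$, and every infinite set of positive integers contains a sequence $m_1<m_2<\cdots$ for which the knots $P(m_iK)$ are independent.
\end{theorem}

\begin{proof}
We begin with the second statement. Mirroring both $P$ and $K$ mirrors the satellites and preserves $\ell(P)\,\sigma_\omega(K)$, so we may assume that $\ell(P)>0$. Theorem \ref{covers} with $r=0$ shows that $P(mK)$ has infinite order for large $m$.

Suppose that $m_1,\dots,m_r$ have been chosen. The manifolds $Y_i=\Sigma_2(P(m_iK))$ are homology spheres by Proposition \ref{cover}. By Theorem \ref{covers}, the given set contains an $m_{r+1}>m_r$ for which $\Sigma_2(P(m_{r+1}K))$ has infinite order modulo $Y_1,\dots,Y_r$. The covers chosen in this way are independent in $\Theta^3_{\Z/2}$, so the knots are independent in $\Conc$.

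If $K$ has infinite algebraic order, then $\sigma_\omega(K)\neq0$ for some $\omega$ \cite{levine}. The second statement applies to $K$ or to $-K$, and the first follows.
\end{proof}

For the patterns $D_n$ there is no Brieskorn end, and so the number of summands does not enter the estimate.

\begin{theorem}\label{doubles}
For every finitely generated subgroup $G\subset\Conc$ there is a constant $C$ with the following property. If $K\in G$ and $\sigma_\omega(K)<-C$ for some $\omega$, then $D_n(K)$ has infinite order in $\Conc$ for every even $n>0$.
\end{theorem}

\begin{proof}
Choose a finite set $\mathscr G$ of knots that generates $G$, contains the unknot and is closed under taking inverses. The roots of their Alexander polynomials cut the open upper half of the unit circle into finitely many arcs. Choose roots of unity $\omega_1,\dots,\omega_s$, one in each arc. On $G$, every $\sigma_\omega$ is one of the $\sigma_{\omega_j}$ or the average of two of them. Put
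\[
\mathscr K=\{\,L,\ L^*:L\in\mathscr G\,\},\qquad \mathscr Y=\{S^3\}\cup\{\,S^3_{-1}(L):L\in\mathscr G\,\},
\]
and let $2C$ be the largest of the constants $C(\omega_j,\mathscr K,\mathscr Y)$ of Theorem \ref{obstruction}.

Suppose that $K\in G$ and that $D_n(K)$ has finite order. After a concordance, $K=K_1\#\cdots\#K_b$ with each $K_i\in\mathscr G$. Some positive number of copies of $\Sigma_2(D_n(K))$ bound a $\Z/2$-homology punctured ball. Build $(Z,S)$ from it as in the proof of Theorem \ref{covers}. By the last sentence of Theorem \ref{cobordism}, all non-singular boundary components lie in $\mathscr Y$. Theorem \ref{obstruction}(a) gives $-2\sigma_{\omega_j}(K)\le2C$ for every $j$. Hence $\sigma_\omega(K)\geq-C$ for every $\omega$.
\end{proof}

\begin{cor}\label{finite}
Let $G\subset\Conc$ be a finitely generated subgroup whose non-zero elements all have infinite algebraic order. Then there are only finitely many $K\in G$ for which the positive and the negative Whitehead double both have finite order in $\Conc$.
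\end{cor}

\begin{proof}
The negative double of $K$ is the mirror image of the positive double of the mirror image of $K$. Theorem \ref{doubles}, applied to $G$ and to its mirror image, therefore bounds $|\sigma_\omega(K)|$ uniformly for all such $K$. By hypothesis, the homomorphism $(\sigma_{\omega_1},\dots,\sigma_{\omega_s})\colon G\to\Z^s$ from the previous proof is injective. A bounded subset of $\Z^s$ is finite.
\end{proof}

\end{document}
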